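# Localisation on all timescales in the inactive phase of the bosonic quantum East model

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the exact unitary dynamics of the bosonic quantum East model when a finite block of excitations is released into the vacuum. Numerical work has found an inactive phase, at tilting $s>0$, with logarithmic spreading and no ergodicity on accessible timescales. We prove that for every $s>0$ and every maximal site occupation the Hamiltonian on the half-line has countable spectrum, and hence a complete set of normalisable eigenstates. Every state therefore stays localised for all times. We also prove that the $p$-th moment of the front position is $o(\ln^p t)$, and that an empty interval separates a block from an arbitrary state to its east for a time exponential in its width. The spectral result is sharp: for all $s<0$ outside an at most countable set, the spectrum is the whole real line. The spin-1/2 model is a special case, and the localisation theorem extends to untruncated bosons.

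## I. Introduction

In the classical East model of glasses, a site can change only when its left neighbour is excited [1,2]. This constraint alone makes relaxation slow. Tilting the stochastic generator by a parameter $s$ gives the quantum East model, whose unitary dynamics is fast for $s<0$ and slow for $s>0$ [3,4].

Geißler and Garrahan [5] studied the version with up to $N$ bosons per site. They located a ground-state localisation transition at $s=0$ numerically and integrated the semiclassical equations of motion. For $s>0$ they saw a block of excitations spread logarithmically, without thermalising in the simulated time. A closely related bosonic model was studied in Ref. [6].

What happens at infinite time has, to our knowledge, remained open even for spin 1/2. Pancotti et al. [4] established ground-state localisation for large $s$ and built approximate eigenstates with exponentially long lifetimes. Bertini, Kos and Prosen [7] used perturbation theory and numerics on a Floquet version, and suggested that the continuous-time model is localised for all $s>0$. Cao [8] derived a localisation criterion for local quenches from a conjectured growth law for Lanczos coefficients. Other recent work treats finite density numerically [9] and boundary modes at $s<0$ [10].

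Here we settle the question for quenches into the vacuum, with no semiclassical or perturbative approximation. The mechanism has two parts. For $s>0$ every cluster of excitations costs a minimum energy, and no cluster can move, because its leftmost particle is frozen. The essential spectrum then consists of sums of energies of separated clusters, and induction on the energy shows that the spectrum is countable.

Our tools have precedents. The cluster decomposition is an analogue of the Hunziker–van Winter–Zhislin theorem [11]. De Roeck et al. [12] recently used such a decomposition to obtain countable spectrum for a fixed number of interacting particles in a linear potential. Here there is neither an external potential nor number conservation. Our quantitative bounds combine the logarithmic barrier of the classical East model [13–15] with exponential weights of Agmon and Combes–Thomas type [16]. Energy barriers were used to prove many-body localisation in a different setting in Ref. [17].

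Section II defines the model and Sec. III analyses its spectrum. Section IV treats the dynamics, Sec. V removes the bound on the occupation, and Sec. VI concludes.

## II. Model

Each site holds between $0$ and $N$ bosons, with $N<\infty$ until Sec. V. For $\tilde c>0$ and $g=e^{-s}$, the Hamiltonian of Ref. [5] is $\sum_\ell n_{\ell-1}h_\ell$, where

$$h_\ell=\tilde c\,(N-n_\ell)+n_\ell-g\sqrt{\tilde c}\,\big(b_\ell^\dagger\sqrt{N-n_\ell}+\text{h.c.}\big).\tag{1}$$

The local generator of Ref. [5] is $-h_\ell$. The case $N=\tilde c=1$ is the spin-1/2 model, up to an overall factor.

The position and occupation of the leftmost occupied site are conserved. We call this site $0$ and its occupation $m\in\{1,\dots,N\}$, so that

$$H_m=m\,h_1+\sum_{\ell\ge1}n_\ell h_{\ell+1}.\tag{2}$$

This acts on $\ell^2(\Omega)$, where $\Omega$ is the set of configurations $\eta=(\eta_1,\eta_2,\dots)$ with finitely many particles. We set $\eta_0=m$ and $n_{\rm tot}=\sum_{\ell\ge1}n_\ell$. The *front* $X$ is the position of the rightmost occupied site.

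We write $1_S$ for the projector onto a set $S$ of configurations, and call a vector *finite* if it involves finitely many configurations. The chain of length $L$ with an empty right boundary has Hamiltonian $H_{m,L}=1_{X\le L}H_m1_{X\le L}$. We use three elementary properties.

**Energy controls particle number.** The operator (1) is the restriction, to the symmetric subspace of $N$ spins 1/2, of a sum of $N$ copies of

$$M=\begin{pmatrix}\tilde c&-g\sqrt{\tilde c}\\-g\sqrt{\tilde c}&1\end{pmatrix}.$$

Let $\mu_-<\mu_+$ be the eigenvalues of $M$. The lowest eigenvalue of $h$ is $\lambda=\lambda(s)=N\mu_-$, and its norm is $\Lambda=N\mu_+$. Since $\operatorname{tr}M>0$ and $\det M=\tilde c(1-g^2)$, the sign of $\lambda$ is that of $s$. As $n_\ell\ge0$ commutes with $h_{\ell+1}$,

$$H_m\ge\lambda\,(m+n_{\rm tot}).\tag{3}$$

**Moves.** We can write $H_m=D-gA$, with $D$ diagonal and strictly positive, $A$ entrywise non-negative, and both independent of $s$. The entries of $A$ are non-zero exactly for the *moves* $\eta_\ell\to\eta_\ell\pm1$ with $\eta_{\ell-1}>0$. Moves connect $\Omega$: starting from the vacuum, fill an interval from left to right, then set its occupations from right to left. Let $d$ be the resulting graph distance.

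**The front hops at a bounded rate.** A move changes $X$ by at most one. Hence

$$H_m=H^\circ+B+B^\dagger,\tag{4}$$

where $H^\circ$ commutes with $X$, and $B$ raises $X$ by one, with $\|B\|\le g\sqrt{\tilde c}\,N^{3/2}$. The block of $H^\circ$ at $X=x$ is a finite matrix of norm at most $N\Lambda(x+1)$. So $H_m$ is essentially self-adjoint on finite vectors for every $s$, and $e^{-iH_{m,L}t}\to e^{-iH_mt}$ strongly as $L\to\infty$.

## III. Localisation transition in the spectrum

We use Weyl's criterion [11]. A number $E$ is in the spectrum $\sigma(H)$ if and only if $\|(H-E)\psi_k\|\to0$ for some unit vectors $\psi_k$. It is in the essential spectrum $\sigma_{\rm ess}(H)$ if and only if these can be chosen to tend weakly to zero. The rest of the spectrum consists of isolated eigenvalues of finite multiplicity.

### A. Cluster decomposition

Let $\Sigma=\bigcup_{m=1}^N\sigma(H_m)$, which is a closed set.

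**Lemma 1.** *For every $s$ we have $\sigma(H_m)+\Sigma\subset\sigma_{\rm ess}(H_m)$. For $s>0$ the two sets are equal.*

*Proof.* Take $E\in\sigma(H_m)$ and $E'\in\sigma(H_{m'})$. Choose finite unit vectors with $\|(H_m-E)\varphi\|\le\epsilon$ and $\|(H_{m'}-E')\varphi'\|\le\epsilon$, and let $\varphi$ be supported on $X\le y$. Form the state consisting of $\varphi$, then empty sites, then $m'$ particles at a site $x\ge y+2$, then $\varphi'$.

On this state the terms $n_\ell h_{\ell+1}$ with $\ell\le y$ act as $H_m$ on $\varphi$. Those with $y<\ell<x$ vanish, and the rest act as $H_{m'}$ on $\varphi'$. The state is therefore an approximate eigenvector of energy $E+E'$, with error at most $2\epsilon$. Letting $\epsilon\to0$ and $x\to\infty$ proves the inclusion.

For the converse let $s>0$. Define an isometry $J_y:\ell^2(\Omega)\to\ell^2(\Omega)\otimes\ell^2(\Omega)$ that cuts the chain after site $y$:

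$$J_y|\eta\rangle=|\eta_1,\dots,\eta_y,0,0,\dots\rangle\otimes|\eta_{y+1},\eta_{y+2},\dots\rangle .$$

Let $H_0$ be (2) with $m=0$, and let $H_{\rm cut}=H_m\otimes1+1\otimes H_0$. Only the bond at the cut differs between the two descriptions:

$$J_yH_m-H_{\rm cut}J_y=J_y\,n_yh_{y+1}-(n_yh_{y+1}\otimes1)J_y.\tag{5}$$

Applied to $\psi$, the right side has norm at most $2\Lambda\|n_y\psi\|$. It is bounded, so (5) extends from finite vectors to the domain of $H_m$.

Let $Q$ project onto states whose second factor is orthogonal to the vacuum. It commutes with $H_{\rm cut}$. Away from the vacuum, $H_0$ is a direct sum of copies of the $H_{m'}$, labelled by the position and occupation of the leftmost occupied site. The spectrum of $H_{\rm cut}$ on the range of $Q$ is therefore $\sigma(H_m)+\Sigma$. This sum is closed, because both sets are closed and bounded below.

Now take $E\in\sigma_{\rm ess}(H_m)$, with a weakly vanishing sequence $\psi_k$. By (3),

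$$\sum_{y\ge1}\|n_y\psi_k\|^2\le N\langle n_{\rm tot}\rangle_{\psi_k}\le C$$

uniformly in $k$. For fixed $L$ we can thus choose $y_k\le L$ with $\|n_{y_k}\psi_k\|^2\le C/L$. The set $\{X\le L\}$ is finite, so

$$\|(1-Q)J_{y_k}\psi_k\|\le\|1_{X\le L}\psi_k\|\to0 .$$

Using $QJ_{y_k}\psi_k$ as trial vectors, (5) gives

$$\operatorname{dist}\big(E,\sigma(H_m)+\Sigma\big)\le2\Lambda\sqrt{C/L}.$$

Since $L$ is arbitrary, the distance is zero. ∎

The first inclusion is the spectral form of the "super-spin" construction of Ref. [4]. The converse says that for $s>0$ there is no other way to escape to infinity.

### B. Inactive phase

**Theorem 1.** *Let $s>0$, with $N$, $\tilde c$ and $m$ arbitrary.*

*(a) The spectrum of $H_m$ is countable, and $\ell^2(\Omega)$ has an orthonormal basis of eigenvectors of $H_m$.*

*(b) The ground state is unique and gapped, and it lies at least $\lambda$ below the essential spectrum.*

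*(c) If $H_m\psi=E\psi$ with $E\notin\sigma_{\rm ess}(H_m)$, then $\|e^{aX}\psi\|<\infty$ for some $a>0$. This includes the ground state.*

*Proof.* (a) By (3), $\Sigma\subset[\lambda,\infty)$. We show by induction that $\Sigma_k=\Sigma\cap[0,k\lambda)$ is countable. The set $\Sigma_1$ is empty.

A point $E\in\Sigma_{k+1}$ is either an isolated eigenvalue of some $H_m$ or lies in some $\sigma_{\rm ess}(H_m)$. There are only countably many isolated eigenvalues. In the second case, Lemma 1 gives $E=E_1+E_2$ with $E_1,E_2\in\Sigma$. Both are at least $\lambda$, so both lie in $\Sigma_k$. Hence $\Sigma_{k+1}$ is countable.

A measure carried by a countable set is purely atomic. All spectral measures of $H_m$ are therefore pure point, and the eigenvectors are complete.

(b) Lemma 1 gives $\inf\sigma_{\rm ess}(H_m)\ge\inf\sigma(H_m)+\lambda$, so the bottom of the spectrum is an isolated eigenvalue. It is simple by the Perron–Frobenius argument, since $A$ is non-negative and moves connect $\Omega$.

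(c) There are $\ell$ and $\delta>0$ such that $\|(H_m-E)\varphi\|\ge\delta\|\varphi\|$ for all $\varphi$ in the domain that are supported on $X>\ell$. Otherwise Weyl's criterion would put $E$ in the essential spectrum. Take $\varphi=w\psi$ with $w=e^{a\min(X,x)}1_{X>\ell}$ and $\|\psi\|=1$. By (4), $(H_m-E)\varphi=[B+B^\dagger,w]\psi$, so

$$\delta\|\varphi\|\le2\|B\|\big[(e^a-1)\|\varphi\|+e^{a(\ell+1)}\big].$$

For small $a$ this bounds $\|\varphi\|$ uniformly in $x$. Let $x\to\infty$. ∎

### C. Active phase

We first recall the variational argument for a first-order transition [18]. Let $\nu>0$ be the mean occupation in the lowest eigenstate of $h$. The product of these states on sites $1,\dots,L$ has energy

$$\lambda\,[m+(L-1)\nu]+\tilde cN\nu.\tag{6}$$

For $s<0$, comparison with (3) shows that the ground-state density of $H_{m,L}$ is at least $\nu-O(1/L)$. Moreover, $\nu\to N\tilde c/(1+\tilde c)$ as $s\uparrow0$. For $s>0$, comparison of (3) with the vacuum gives $\langle n_{\rm tot}\rangle\le m\tilde cN/\lambda$ for every $L$. The density thus jumps at $s=0$. The next theorem shows that the whole spectrum changes at the same point.

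**Theorem 2.** *For all $s<0$ outside an at most countable set, $\sigma(H_m)=\mathbb R$ for every $m$.*

*Proof.* For $s<0$, each $H_m$ is unbounded below by (6), and unbounded above because $D$ is unbounded. By Lemma 1, $\Sigma$ is closed under addition.

Take $x>0>y$ in $\Sigma$. If $x/y$ is irrational, the numbers $px+qy$ with integers $p,q\ge1$ are dense, so $\Sigma=\mathbb R$. If $x/y$ is rational, one of these numbers is zero, so $0$, $-x$ and $-y$ belong to $\Sigma$. Hence $\Sigma$ is a closed subgroup of $\mathbb R$, equal to $\mathbb R$ or to $\omega\mathbb Z$ with $\omega>0$.

If $\Sigma=\mathbb R$, Lemma 1 gives $\sigma(H_m)=\mathbb R$ for all $m$. Otherwise $U_g(T)=1$, where $T=2\pi/\omega$ and $U_g(t)=e^{-itH_1}$. It therefore suffices to show that every point of

$$Z=\{(g,T):g>1,\ T>0,\ U_g(T)=1\}$$

is isolated, since $Z$ is then countable.

Let $\psi$ be a finite unit vector. By (4), $\|XU_g(t)\psi\|\le\|X\psi\|+2\|B\||t|$. Also $\|A\varphi\|+\|D\varphi\|\le C\|(X+1)\varphi\|$ for all $\varphi$. These bounds justify Duhamel's formula,

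$$[U_{g'}(\tau)-U_g(\tau)]\psi=i(g'-g)\int_0^\tau U_{g'}(\tau-t)\,A\,U_g(t)\psi\,dt,$$

which also shows that $U_g(t)$ is strongly continuous in $g$.

Suppose that distinct points $(g_k,T_k)\in Z$ converge to $(g,T)\in Z$. Using $U_{g_k}(T_k)=U_g(T)=1$, we get

$$0=i(g_k-g)\int_0^{T_k}U_{g_k}(-t)\,A\,U_g(t)\psi\,dt+[U_g(T_k-T)-1]\psi .$$

Pass to a subsequence along which the direction of $(g_k-g,T_k-T)$ tends to a unit vector $(u,v)$. Dividing by the length and taking the limit gives

$$u\int_0^T\langle A\rangle_{\psi(t)}\,dt=v\,\langle H_1\rangle_\psi,\qquad\psi(t)=U_g(t)\psi,$$

for all finite $\psi$. We have $u\ne0$, since $H_1\neq0$. As $D=H_1+gA$, it follows that

$$\int_0^T\langle D\rangle_{\psi(t)}\,dt=(T+gv/u)\,\langle H_1\rangle_\psi .$$

The left side is strictly positive for every $\psi$, while $\langle H_1\rangle_\psi$ takes both signs. This is a contradiction. ∎

## IV. Dynamics after a quench

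Throughout this section $s>0$.

### A. Non-ergodicity on all timescales

**Theorem 3.** *For every unit vector $\psi\in\ell^2(\Omega)$, the state $\psi(t)=e^{-iH_mt}\psi$ satisfies*

$$\lim_{\ell\to\infty}\ \sup_{t\in\mathbb R}\ \|1_{X>\ell}\,\psi(t)\|=0.\tag{7}$$

*If $\psi$ has finite mean energy, then also*

$$\lim_{\ell\to\infty}\ \sup_{t\in\mathbb R}\ \sum_{j>\ell}\langle n_j\rangle_{\psi(t)}=0.\tag{8}$$

*Proof.* By Theorem 1, $\psi=\sum_j\psi_j$ with $\psi_j$ in distinct eigenspaces. Put $\xi_J=\sum_{j>J}\psi_j$. For all $t$,

$$\|1_{X>\ell}\psi(t)\|\le\|\xi_J\|+\sum_{j\le J}\|1_{X>\ell}\psi_j\| .$$

Let $\ell\to\infty$ and then $J\to\infty$. For (8), repeat the estimate with the operator $n_{\rm tot}^{1/2}1_{X>\ell}$. By (3), the remainder is then at most $\lambda^{-1/2}\|H_m^{1/2}\xi_J\|$, which tends to zero. ∎

To any prescribed accuracy, the state thus stays forever in a fixed finite window. The expansion also shows that $\psi(t)$ is almost periodic, with time-averaged return probability $\sum_j\|\psi_j\|^4>0$. Two orthogonal initial states remain almost perfectly distinguishable within a fixed window at all times.

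Theorem 3 gives no rate in $\ell$. We now derive quantitative bounds, which also hold on finite chains.

### B. Energy barriers

For an integer $K\ge1$, call the configurations in $W=\{n_{\rm tot}\le K\}$ *wells*. We first show that wells far from the initial block cannot be reached by short steps between wells. We then show that low-energy states have little weight far from all wells.

Call a sequence of configurations *$\rho$-admissible* if, whenever a site $z$ differs between two consecutive configurations, both have an occupied site in $[z-\rho,z-1]$. This property is invariant under reversing the sequence.

A sequence whose consecutive members are at distance $d\le\rho$ is $\rho$-admissible. Indeed, along any path of moves, a site changed at the $j$-th move has an initially occupied site within distance $j$ to its left, by induction on $j$. The same holds for the reversed path.

The next lemma adapts the classical barrier argument [13–15] to these simultaneous long-range updates.

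**Lemma 2.** *Let $I\subset\{1,2,\dots\}$ be an interval of $2^k\rho$ sites. Suppose that along a $\rho$-admissible sequence $I$ is initially empty and never has more than $k$ occupied sites. Then the last $\rho$ sites of $I$ are always empty.*

*Proof.* The case $k=0$ is trivial. For $k\ge1$, split $I$ into a left half $I_1$ and a right half $I_2$. We claim that $I_1$ is non-empty whenever $I_2$ is.

Suppose instead that at step $\tau$ the half $I_1$ is empty and $z$ is the leftmost occupied site of $I_2$. Then $I'=[z-2^{k-1}\rho,z-1]\subset I$ is empty at step $\tau$. Let $\tau'\le\tau$ be the last step at which $z$ went from empty to occupied.

From $\tau'$ to $\tau$ the site $z$ is occupied, so $I'$ has at most $k-1$ occupied sites. Apply the induction hypothesis to $I'$, with the sequence run backwards from $\tau$ to $\tau'$. It shows that $[z-\rho,z-1]$ is empty at step $\tau'$. This contradicts admissibility and proves the claim.

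Hence $I_2$ never has more than $k-1$ occupied sites, and the induction hypothesis applies to $I_2$. ∎

Define $\theta>0$ by $\cosh\theta=e^{s/2}$, and set $\lambda'=\lambda(s/2)>0$ and $E_K=\lambda'K/2$.

**Lemma 3.** *Let $\Gamma\subset\Omega$ be finite, and let $H_\Gamma$ be the compression of $H_m$ to $\ell^2(\Gamma)$. Let $P$ be its spectral projector onto energies at most $E_K$. Then $F=\theta\,d(\cdot,W)$ satisfies $\|e^FP\|\le2$.*

*Proof.* In the Hermitian part of $e^FH_\Gamma e^{-F}$, the entry $A_{\eta\eta'}$ is multiplied by $\cosh[F(\eta)-F(\eta')]\le e^{s/2}$. Applying (3) at tilting $s/2$ to the vector $|\varphi|$ of absolute values gives

$$\operatorname{Re}\langle\varphi,e^FH_\Gamma e^{-F}\varphi\rangle\ge\langle|\varphi|,(D-e^{-s/2}A)|\varphi|\rangle\ge\lambda'\langle\varphi,n_{\rm tot}\varphi\rangle .$$

Outside $W$ we have $\lambda'n_{\rm tot}\ge2E_K$. Therefore

$$G=e^F(H_\Gamma+2E_K1_W-E_K)e^{-F}$$

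has Hermitian part at least $E_K$, and $\|e^{-\tau G}\|\le e^{-\tau E_K}$ for $\tau\ge0$.

Since $F=0$ on $W$, the matrix $Y=e^FP$ obeys $GY-Y(H_\Gamma-E_K)=2E_K1_WP$. Integrating the derivative of $e^{-\tau G}Ye^{\tau(H_\Gamma-E_K)}$ gives

$$Y=2E_K\int_0^\infty e^{-\tau G}\,1_WP\,e^{\tau(H_\Gamma-E_K)}\,d\tau .$$

As $\|Pe^{\tau(H_\Gamma-E_K)}\|\le1$, we obtain $\|Y\|\le2$. ∎

### C. Logarithmic bound on spreading

**Theorem 4.** *Fix $\ell_0\ge1$ and $\beta>0$. For integers $K\ge N\ell_0$ and $r\ge1$, put $R=\ell_0+2^{K+1}r$, and take a chain of length $L\ge R+1$. Let $\psi$ be a unit vector on sites $1,\dots,R+1$, supported on $X\le\ell_0$. Let $\Phi$ be any unit vector on the remaining sites, and let $H_{\rm east}$ collect the terms $n_\ell h_{\ell+1}$ of $H_{m,L}$ with $\ell\ge R+2$.*

*Then there are vectors $\chi(t)$, supported on $X\le R$, such that*

$$\big\|e^{-iH_{m,L}t}(\psi\otimes\Phi)-\chi(t)\otimes e^{-iH_{\rm east}t}\Phi\big\|\le C\big(e^{-\beta K}+|t|\,2^Kr\,e^{-\theta r}\big).\tag{9}$$

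*The constant $C$ depends only on $\ell_0$, $\beta$, $N$, $\tilde c$ and $s$.*

*Proof.* Take $\Gamma=\{X\le R+1\}$, with $P$ as in Lemma 3.

*Energy tail.* Expand $e^{\tau H_\Gamma}\psi$ in a Dyson series in $B+B^\dagger$, using (4). At order $j$ the front never exceeds $\ell_0+j$. For $\tau>0$ this gives

$$\|e^{\tau H_\Gamma}\psi\|\le\sum_{j\ge0}\frac{(2\tau\|B\|)^j}{j!}\,e^{\tau N\Lambda(\ell_0+j+1)} ,$$

which is finite and independent of $R$. Choosing $\tau=2\beta/\lambda'$ yields

$$\|(1-P)\psi\|\le Ce^{-\beta K}.\tag{10}$$

*The basin.* All configurations with $X\le\ell_0$ are wells. Let $\mathcal C$ be the set of wells reachable from them by a sequence of wells with consecutive distances at most $2r$.

Apply Lemma 2 with $\rho=2r$ and $I=(\ell_0,R]$. Along such a sequence the last $2r$ sites of $I$ stay empty. By admissibility, so do all sites beyond them. Hence $X\le R-2r$ on $\mathcal C$, and the set

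$$S=\{\eta:d(\eta,\mathcal C)\le r\}$$

lies in $\{X\le R\}$.

Let $\partial$ be the set of endpoints of moves between $S$ and its complement. These endpoints are at distance $r$ or $r+1$ from $\mathcal C$. Every well outside $\mathcal C$ is at distance at least $2r+1$ from $\mathcal C$. Therefore $d(\cdot,W)\ge r$ on $\partial$, and Lemma 3 gives $\|1_\partial P\|\le2e^{-\theta r}$.

*Leakage.* Set $\chi(t)=1_Se^{-iH_\Gamma t}P\psi$. Since $1_S\psi=\psi$, Eq. (10) bounds $\|\chi(0)-\psi\|$. We have $[1_S,H_\Gamma]=[1_S,H_\Gamma]1_\partial$ and $\|H_\Gamma\|\le N\Lambda(R+2)$. Hence

$$\|(i\partial_t-H_\Gamma)\chi(t)\|=\|[1_S,H_\Gamma]\,1_\partial P\,e^{-iH_\Gamma t}\psi\|\le4N\Lambda(R+2)\,e^{-\theta r}.$$

Finally, $n_{R+1}\chi(t)=0$, so the bond that joins the two parts of the chain annihilates $\chi(t)\otimes\Phi'$ for every $\Phi'$. Thus $\chi(t)\otimes e^{-iH_{\rm east}t}\Phi$ solves the full Schrödinger equation with the same error. Duhamel's formula and $R+2\le(\ell_0+4)2^Kr$ give (9). ∎

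For a prescribed accuracy we can fix $K$, and then $r$ grows linearly with the width of the empty interval. The interval therefore survives for a time exponential in its width, whatever lies to its east. This is the geometry of the two-block quenches in Ref. [5].

**Corollary.** *Let $\psi$ be a unit vector supported on $X\le\ell_0$, and let $p>0$. On the half-line, and uniformly over chains of all lengths,*

$$\langle X^p\rangle_{\psi(t)}\le C_p\ln^pt\qquad(t\ge2).$$

*On the half-line, $\langle X^p\rangle_{\psi(t)}=o(\ln^pt)$ as $t\to\infty$.*

*Proof.* Take $\Phi$ to be the vacuum. Then the right side of (9) bounds $\|1_{X>R}\psi(t)\|$. This bound is trivial for $L\le R$, and it passes to the limit $L\to\infty$.

Choose $r=\lceil2[\ln t+(\beta+1)K]/\theta\rceil$. The second term of (9) is then at most $C'e^{-\beta K}$, and $R\le C'4^K\ln t$. Thus

$$\operatorname{Prob}\big(X>C'4^K\ln t\big)\le C''e^{-2\beta K}$$

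for all $K\ge N\ell_0$ and $t\ge2$. Since $\beta$ is arbitrary, every moment of $X/\ln t$ is bounded uniformly in $t$. In particular, $(X/\ln t)^p$ is uniformly integrable. On the half-line it tends to zero in probability by (7), and hence also in the mean. ∎

### D. Relation to the semiclassical limit

These results hold for every finite $N$, but the length scale $2^K\ge2^{N\ell_0}$ in Theorem 4 grows rapidly with $N$. The Gross–Pitaevskii flow of Ref. [5] takes $N\to\infty$ first, and we do not claim that its front saturates.

The bound (3) does survive that limit. The classical local energy $h(\phi)$ is the expectation of $M$ in the vector $(\sqrt{1-|\phi|^2},\phi)$, so $h(\phi)\ge\mu_->0$. Conservation of $\mathcal E=\sum_\ell|\phi_{\ell-1}|^2h(\phi_\ell)$ gives $\sum_\ell|\phi_\ell|^2\le\mathcal E/\mu_-$ for all times. A finite block therefore never fills the half-line at positive density. Any persistent spreading of the classical front must have no counterpart at infinite time for finite $N$, by Theorem 3.

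## V. Untruncated bosons

We now allow arbitrary occupations, with $m\ge1$ and

$$h=n+\gamma-g\sqrt\gamma\,(b+b^\dagger),\qquad\gamma>0.$$

This is the untruncated Hamiltonian of Ref. [5] with unit annihilation rate. Completing the square shows that (3) holds with $\lambda=\gamma(1-g^2)$.

**Theorem 5.** *For $s>0$, the untruncated $H_m$ is essentially self-adjoint on finite vectors, and Theorems 1(a), 1(b) and 3 hold. For $s<0$ it is unbounded below.*

*Proof.* For $s<0$, products of coherent states give an energy that decreases linearly in $L$, as in (6). For $s>0$, four points need to be supplied.

(i) *Self-adjointness.* The row sums of $A$ are $O((n_{\rm tot}+1)^{3/2})$, and $D=O((n_{\rm tot}+1)^2)$. Hence $\|H_m\varphi\|\le C\|(n_{\rm tot}+1)^2\varphi\|$. Since $H_m\ge0$, it suffices to show that a square-summable solution of $(H_m+1)\psi=0$ vanishes.

Let $f$ be a function of $n_{\rm tot}$ that falls linearly from $1$ at $K$ to $0$ at $2K$. The equation for $\psi$ gives

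$$\|f\psi\|^2\le\langle f\psi,(H_m+1)f\psi\rangle=\frac g2\sum_{\eta,\eta'}A_{\eta\eta'}[f(\eta)-f(\eta')]^2\,\overline{\psi(\eta)}\,\psi(\eta')\le CK^{-1/2}\|\psi\|^2 .$$

Letting $K\to\infty$ shows that $\psi=0$.

(ii) *Moments.* Lemma 3 holds unchanged, and $F\ge\theta(n_{\rm tot}-K)$. Given $E\ge0$, take $K$ large and a continuous function $0\le q\le1$ that equals $1$ on $[0,E+1]$ and vanishes above $E_K$. Finite vectors form a core, so $q(H_\Gamma)1_\Gamma\to q(H_m)$ strongly as $\Gamma\uparrow\Omega$. Fatou's lemma gives

$$\|e^{\theta n_{\rm tot}}q(H_m)\|\le2e^{\theta K}.$$

In Lemma 1, choose the $\psi_k$ with spectral support within $1/k$ of $E$. Then $\|(n_{\rm tot}+1)^2\psi_k\|$ is bounded uniformly in $k$.

(iii) *The cut.* By the bound in (i), Eq. (5) extends to such vectors. Its right side has norm at most $C\|n_y(n_{y+1}+1)\psi_k\|$. Since

$$\sum_{y\ge1}n_y^2(n_{y+1}+1)^2\le(n_{\rm tot}+1)^4,$$

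we can choose $y_k$ as before. We still have $\|1_{X\le L}\psi_k\|\to0$, because $\{X\le L,\ n_{\rm tot}\le K\}$ is finite and $\langle n_{\rm tot}\rangle_{\psi_k}$ is bounded.

(iv) *The set $\Sigma$.* The union $\Sigma=\bigcup_{m\ge1}\sigma(H_m)$ is locally finite because $H_m\ge\lambda m$. It is therefore closed.

This proves Lemma 1 for $s>0$. The proofs of Theorems 1(a), 1(b) and 3 then apply as written. ∎

The model of Ref. [6] without on-site interaction, with repulsion $U$ and tilting $s'$, is proportional to this one for $\gamma=1/U$ and $s=s'+\ln\sqrt U$. Theorem 5 thus shows that the threshold $s'_c=\ln(1/\sqrt U)$, found there from mean-field theory and numerics, is exact.

## VI. Conclusions

For quenches into the vacuum, the non-ergodicity of the inactive phase holds on all timescales. At every $s>0$ the spectrum is countable and every state remains localised. This is true for any maximal occupation, including spin 1/2, and for untruncated bosons. At finite $N$ the moments of the front grow more slowly than the corresponding powers of $\ln t$. The spectrum changes from a countable set to the whole real line at the ground-state transition, apart from at most countably many possible exceptions with $s<0$.

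Three questions remain open. The first is whether all-time localisation survives at positive density, where the total energy no longer bounds the particle number. The second is whether the front of the Gross–Pitaevskii flow saturates. The third is the spectral type for $s\le0$: Theorem 2 identifies the spectrum as a set, but it does not prove continuous spectrum or ballistic spreading.

## References

[1] J. Jäckle and S. Eisinger, Z. Phys. B **84**, 115 (1991).

[2] F. Ritort and P. Sollich, Adv. Phys. **52**, 219 (2003).

[3] M. van Horssen, E. Levi and J. P. Garrahan, Phys. Rev. B **92**, 100305 (2015).

[4] N. Pancotti, G. Giudice, J. I. Cirac, J. P. Garrahan and M. C. Bañuls, Phys. Rev. X **10**, 021051 (2020).

[5] A. Geißler and J. P. Garrahan, *Slow dynamics and non-ergodicity of the bosonic quantum East model in the semiclassical limit*, arXiv:2209.06963.

[6] R. J. Valencia-Tortora, N. Pancotti and J. Marino, PRX Quantum **3**, 020346 (2022).

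[7] B. Bertini, P. Kos and T. Prosen, Phys. Rev. Lett. **132**, 080401 (2024).

[8] X. Cao, *Quantum quenches that resemble operator growth*, arXiv:2605.23874.

[9] M. Badbaria, N. Pancotti, R. Singh, J. Marino and R. J. Valencia-Tortora, *State-dependent mobility edge in kinetically constrained models*, arXiv:2407.12909.

[10] A. K. Das and A. Lazarides, *Ground state and persistent oscillations in the quantum East model*, arXiv:2602.23422.

[11] M. Reed and B. Simon, *Methods of Modern Mathematical Physics*, Vols. I and IV (Academic Press).

[12] W. De Roeck, A. Hannani, A. Lerose and N. Vandenbosch, *Stark localization of interacting particles*, arXiv:2602.23352.

[13] P. Sollich and M. R. Evans, Phys. Rev. Lett. **83**, 3238 (1999).

[14] F. Chung, P. Diaconis and R. Graham, Adv. Appl. Math. **27**, 192 (2001).

[15] L. Marêché, SIAM J. Discrete Math. **34**, 370 (2020).

[16] S. Agmon, *Lectures on Exponential Decay of Solutions of Second-Order Elliptic Equations* (Princeton University Press, 1982); J. M. Combes and L. Thomas, Commun. Math. Phys. **34**, 251 (1973).

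[17] C. Yin, R. Nandkishore and A. Lucas, *Eigenstate localization in a many-body quantum system*, arXiv:2405.12279.

[18] J. P. Garrahan, R. L. Jack, V. Lecomte, E. Pitard, K. van Duijvendijk and F. van Wijland, Phys. Rev. Lett. **98**, 195702 (2007).
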